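\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\Dt}{\tilde D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp Riesz continuity of the Dirac operator]{Sharp Riesz continuity of the Atiyah--Singer Dirac operator under a lower scalar curvature bound}
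\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a complete metric on a spin manifold, with scalar curvature bounded below. We bound the Riesz distance between the Dirac operators of $g$ and of a second metric $h$ by a constant times $\rho+\int_0^1\omega(t)^2t^{-2}\,dt$, where $\rho$ is the uniform distance between the metrics and $\omega$ is the modulus of continuity of $h$. Nothing is assumed about Ricci curvature, injectivity radius or volume growth. In dimensions $n\ge3$ the bound is optimal for every modulus, so the critical H\"older exponent is $1/2$. On surfaces of bounded geometry the integral can be omitted. The main tool is a paraproduct estimate which holds on every vector bundle with a metric connection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the dependence of the Atiyah--Singer Dirac operator $D_g$ on the metric. If $h$ is a second metric, the construction of Bourguignon and Gauduchon \cite{BG} transfers $D_h$ to an operator $\Dt_h$ on the Hilbert space of $D_g$. We want to estimate the Riesz distance
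\begin{equation}\label{eq:riesz}
\|\chi(\Dt_h)-\chi(D_g)\|,\qquad \chi(\lambda)=\lambda(1+\lambda^2)^{-1/2},
\end{equation}
in terms of the uniform distance $\rho$ between $g$ and $h$. The Riesz topology links unbounded self-adjoint operators to $K$-theory and spectral flow; see Lesch \cite{Le}. It is harder to control than the graph topology because $\chi$ has different limits at $\pm\infty$.

Bandara, McIntosh and Ros\'en \cite[Theorem 3.1]{BMR} proved that \eqref{eq:riesz} is $O(\rho)$. Their constant depends on a lower bound for the injectivity radius of $g$, on bounds for $\mathrm{Ric}_g$ and $\nabla\mathrm{Ric}_g$, and on the Lipschitz norm of $h$. They asked whether one can go beyond Lipschitz metrics. Their method was adapted to boundary conditions in \cite{BR}. Continuity of the spectrum, and in the spectral propinquity, is known on closed manifolds for the $C^1$ topology \cite{No,La}, and \cite{BoG} treats scattering theory under curvature bounds without assumptions on the injectivity radius. We know of no improvement of the estimate in \cite{BMR} itself.

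We prove in Theorem \ref{thm:dirac} that, if $g$ is complete and $\scal_g\ge-K$, then
\begin{equation}\label{eq:intro}
\|\chi(\Dt_h)-\chi(D_g)\|\le C(n,K)\Big(\rho+\int_0^1\frac{\omega_h(t)^2}{t^2}\,dt\Big),
\end{equation}
where $\omega_h$ is the modulus of continuity of $h$. For Lipschitz $h$ the right side is $O(\rho)$. Thus the conclusion of \cite{BMR} holds with its three hypotheses on $g$ replaced by a lower scalar curvature bound. For $h$ bounded in $C^\alpha$, $\alpha>1/2$, the right side is $O(\rho^{2-1/\alpha})$.

One would like to have the bound $O(\rho)$ with no regularity of $h$ at all, as Axelsson, Keith and McIntosh \cite{AKM} proved for the Hodge--Dirac operator on compact manifolds. We show that this is true for $n=2$ and false for $n\ge3$. On a surface with bounded curvature and positive injectivity radius, the integral in \eqref{eq:intro} can be deleted (Theorem \ref{thm:surf}). For $n\ge3$, \eqref{eq:intro} is optimal up to a constant for every concave modulus, already on the flat torus, and the curvature hypothesis cannot be removed (Theorem \ref{thm:sharp}). In particular, Riesz continuity fails on bounded sets in $C^{1/2}$. The examples are metrics depending on one coordinate, whose Dirac eigenvalues were studied by Downes, Levitin and Vassiliev \cite{DLV}; we let them oscillate on many scales. The eigenvalues are shifted by the signed area of a loop, so the exponent $1/2$ is the one familiar from Young's integral.

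Two questions are not settled here. We do not know whether a lower curvature bound suffices in Theorem \ref{thm:surf}, or whether for $n\ge3$ a lower bound on $\scal_h$ can replace the control of $\omega_h$.

The estimate \eqref{eq:intro} follows from a general result, Theorem \ref{thm:main}. This also gives the main theorem \cite[Theorem 2.4]{BMR} without its hypotheses (A2)--(A7), which include volume growth, the Poincar\'e inequality and uniform local trivialisations. We expand $f(D+V)$ to first order in $V$. The remainder is quadratic in the norm of $V$ as a form on $\dom|D|^{1/2}$, and this produces the integral in \eqref{eq:intro}. The first-order term is an analogue of Calder\'on's first commutator, and it reduces to a paraproduct.

Paraproducts on manifolds are usually estimated using volume doubling, as in \cite{Fr}. In Proposition \ref{prop:key} we use instead a decomposition by size, in the spirit of Maz'ya's truncation method, and the chain rule. Compare the Bellman function treatment of heat paraproducts in \cite{KS}. The locality of the gradient plays a similar role in the recent weak type bounds for Riesz transforms in \cite{OSS,CJLL}, which rest on an obstacle problem that we do not use.

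The general theorem is stated in \S\ref{sec:setup}. In \S\ref{sec:dirac} we apply it to the Dirac operator and prove optimality. Its proof occupies \S\ref{sec:red} and \S\ref{sec:para}, which do not depend on \S\ref{sec:dirac}. Surfaces are treated in \S\ref{sec:surf}.

\section{Setup and the statement of the main theorem}\label{sec:setup}

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on the parameters named in the result being proved, and $a\simeq b$ if $a\lesssim b\lesssim a$. Unmarked norms are $L^2$ norms or operator norms on $L^2$. Inner products are linear in the first variable. Tensors and bundle maps are measured pointwise in the Hilbert--Schmidt norm unless stated otherwise.

\subsection{Manifolds and vector bundles}
Let $M$ carry a complete, locally Lipschitz Riemannian metric with volume measure $\mu$. Let $\cV\to M$ be a complex vector bundle of finite rank, with a locally Lipschitz Hermitian metric and a compatible connection $\nabla$ whose coefficients are locally bounded. Fix a locally bounded function $W\ge0$ and put
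\[
\cQ=\{u\in L^2(\cV):\ \nabla u\in L^2,\ W^{1/2}u\in L^2\}.
\]
By completeness, $C_c^\infty(\cV)$ is dense in $\cQ$. Let $H=\nabla^*\nabla+W$ be the self-adjoint operator of the form $\|\nabla u\|^2+\|W^{1/2}u\|^2$ on $\cQ$.

\subsection{Functional calculus}
Fix $0<\vartheta<\pi/2$ and $\sigma>0$. Throughout, $f$ is a bounded holomorphic function on
\[
S_{\vartheta,\sigma}=\{x+\ii y:\ y^2<x^2\tan^2\vartheta+\sigma^2\},
\]
with supremum norm $\|f\|_\infty$. If $\sigma<1$, we may take $f=\chi$.

For a self-adjoint operator $D$, put $\Lambda=(I+D^2)^{1/2}$ and let $\cH^s$ be the space with norm $\|\Lambda^su\|$. Define
\[
u_0=1_{[0,1)}(|D|)u,\qquad u_k=1_{[2^{k-1},2^k)}(|D|)u\quad(k\ge1),
\]
and $u_{<k}=\sum_{l<k}u_l$, $u_{\ge k}=u-u_{<k}$. We call $u$ \emph{band-limited} if only finitely many $u_k$ are nonzero. Summing geometric series gives
\begin{equation}\label{eq:LP}
\sum_{k\ge0}\big(4^{-k}\|\Lambda u_{<k}\|^2+4^k\|\Lambda^{-1}u_{\ge k}\|^2\big)\lesssim\|u\|^2 .
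\end{equation}
For a sesquilinear form $V$, let $\tn V$ be its norm on $\cH^{1/2}\times\cH^{1/2}$. If this is finite, we regard $V$ as a map $\cH^{1/2}\to\cH^{-1/2}$. Then $D+V$ denotes the operator with domain $\{u\in\cH^{1/2}:Du+Vu\in L^2\}$. This kind of form sum is standard for Dirac operators; see \cite{Ne}.

\subsection{The main theorem}
Let $D$ be self-adjoint on $L^2(\cV)$. We assume that, for some $c\ge1$,
\begin{enumerate}
\item[(H1)] $\dom D=\cQ$ and $c^{-1}\|\Lambda u\|\le\|(I+H)^{1/2}u\|\le c\|\Lambda u\|$;
\item[(H2)] $\dom D^2\subset\dom H$ and $\|Hu\|\le c\|\Lambda^2u\|$.
\end{enumerate}

\begin{theorem}\label{thm:main}
There is $\nu_0=\nu_0(\vartheta,\sigma)>0$ with the following property. Assume {\rm(H1)} and {\rm(H2)}. Let $V$ be a symmetric form with $\tn V\le\nu_0$, and suppose that
\begin{equation}\label{eq:struc}
V(\psi,\phi)=\ip{A_1\nabla\psi,\phi}-\ip{A_2\psi,\nabla\phi}+V_0(\psi,\phi),\qquad\psi,\phi\in\cQ,
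\end{equation}
where $A_1,A_2$ are bounded measurable bundle maps and $\tn{V_0}<\infty$. Then $D+V$ is self-adjoint and
\[
\|f(D+V)-f(D)\|\lesssim\big(\|A_1\|_\infty+\|A_2\|_\infty+\tn{V_0}+\tn V^2\big)\|f\|_\infty .
\]
The implicit constant depends only on $c$, $\vartheta$ and $\sigma$.
\end{theorem}

\begin{corollary}\label{cor:BMR}
Assume {\rm(H1)} and {\rm(H2)}. Let $\Dt$ be self-adjoint with domain $\cQ$ and $\|\Dt u\|\le c\|\Lambda u\|$. Suppose that $\Dt-D=A_1\nabla+\divv A_2+A_3$ in the sense of distributions, and put $a=\sum_i\|A_i\|_\infty$. Then $\|f(\Dt)-f(D)\|\lesssim a\|f\|_\infty$, with a constant depending only on $c$, $\vartheta$ and $\sigma$.
\end{corollary}

\begin{proof}
The left side is at most $2\|f\|_\infty$, so we may assume that $a$ is small. The form $V=\Dt-D$ is symmetric and satisfies \eqref{eq:struc} with $V_0=A_3$. Hence
\[
|V(\psi_k,\phi_l)|\lesssim\min\{2^{\min(k,l)},\,a2^{\max(k,l)}\}\|\psi_k\|\|\phi_l\| .
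\]
By Schur's test, $\tn V\lesssim\sum_{d\ge0}\min\{2^{-d/2},a2^{d/2}\}\lesssim a^{1/2}$. Theorem \ref{thm:main} applies. The self-adjoint operator $D+V$ extends $\Dt$, so the two are equal.
\end{proof}

With $W=0$, the domain hypothesis (A8) of \cite{BMR} gives (H1) and the assumption on the domain of $\Dt$. The Riesz--Weitzenb\"ock hypothesis (A9), which bounds all of $\nabla^2u$, gives (H2). So Corollary \ref{cor:BMR} contains \cite[Theorem 2.4]{BMR}.

\section{Applications to the Atiyah--Singer Dirac operator}\label{sec:dirac}

Let $(M,g)$ be a smooth complete spin manifold of dimension $n$, with spinor bundle $S$. In an orthonormal frame $(e_i)$ we have $D=D_g=\sum_i\gamma_i\nabla_{e_i}$, where $\gamma_i$ is the skew-adjoint Clifford multiplication by $e_i$.

For a continuous metric $h$, let $B$ be the positive $g$-symmetric endomorphism with $h(Bu,Bv)=g(u,v)$. Put
\[
b=B-I,\qquad \rho=\rho(g,h)=\sup_M|\log B|_{\rm op}.
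\]
This $\rho$ is the distance used in \cite{BMR}. The isometry $B$ carries the spin structure of $g$ to one for $h$, and lifts to a fibrewise unitary map $U$ of spinor bundles. If $h$ is locally Lipschitz and $\rho<\infty$, put
\begin{equation}\label{eq:Dt}
\Dt_h=(\det B)^{-1/2}U^{-1}D_hU(\det B)^{1/2}.
\end{equation}
This operator is symmetric on $C_c^\infty(S)\subset L^2(S)$. Its principal coefficients are bounded and locally Lipschitz, and its term of order zero is locally bounded. By completeness and Friedrichs' mollifier lemma it is essentially self-adjoint, and we use the same symbol for its closure.

For $\rho\le1$, conjugation by $(\det B)^{1/2}$ changes $f(\Dt_h)$ by $O(\rho\|f\|_\infty)$. So our upper bounds also hold for the operator $U^{-1}D_hU$ of \cite{BMR}. A metric on a second manifold is covered by pulling it back.

For a continuous tensor field $T$, let
\[
\omega_T(t)=\sup\big\{|\tau_c^{-1}T(c(1))-T(c(0))|_g:\ \ell(c)\le t\big\}.
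\]
Here $c:[0,1]\to M$ is a piecewise smooth curve, $\ell(c)$ is its length, and $\tau_c$ is parallel transport, all with respect to $g$. The function $\omega_T$ is nondecreasing and subadditive, and $\omega_T(t)\le t\|\nabla T\|_\infty$ if $T$ is Lipschitz. If $\rho\le1$, then $\omega_b\lesssim\omega_h\lesssim\rho$. We put
\[
\cE(h)=\int_0^1\omega_h(t)^2\,\frac{dt}{t^2}.
\]

\begin{theorem}\label{thm:dirac}
Suppose that $\scal_g\ge-K$, where $K\ge0$, and let $h$ be a metric with $\cE(h)<\infty$. Assume either that $h$ is locally Lipschitz and $\rho\le1$, or that $h$ is continuous and $\rho\le\rho_0$, where $\rho_0>0$ depends only on $n$. In the second case, the form sum constructed below is a self-adjoint operator $\Dt_h$, which agrees with \eqref{eq:Dt} when $h$ is locally Lipschitz. In both cases
\[
\|f(\Dt_h)-f(D_g)\|\lesssim\big(\rho+\cE(h)\big)\|f\|_\infty ,
\]
with a constant depending only on $n$, $K$, $\vartheta$ and $\sigma$.
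\end{theorem}

If $\omega_h(t)\le Lt^\alpha$ with $1/2<\alpha\le1$, then
\[
\cE(h)\lesssim\int_0^\infty\min\{\rho,Lt^\alpha\}^2\,\frac{dt}{t^2}=C_\alpha L^{1/\alpha}\rho^{2-1/\alpha}.
\]
In particular, if $|\nabla^gh|\le L$, the bound in Theorem \ref{thm:dirac} is $O((1+L)\rho\|f\|_\infty)$.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$, and give $M=(\R/2\pi\Z)^n$ the trivial spin structure.
\begin{enumerate}
\item[(i)] Let $g$ be the standard flat metric and $0<r\le1$. Let $\varpi:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave, with $\varpi(0)=0$. Then
\[
\sup_h\|\chi(\Dt_h)-\chi(D_g)\|\simeq\min\Big\{1,\ r+\int_0^1\min\{r,\varpi(t)\}^2\,\frac{dt}{t^2}\Big\}.
\]
The supremum is over smooth $h$ with $\rho(g,h)\le r$ and $\omega_h\le\varpi$, and the constants depend only on $n$.
\item[(ii)] There are smooth metrics $g_j,h_j$ on $M$ with $\rho(g_j,h_j)\to0$ and $\sup_j\|\nabla^{g_j}h_j\|_\infty<\infty$, such that $\|\chi(\Dt_{h_j})-\chi(D_{g_j})\|\ge\chi(1)$ for all $j$.
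\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:surf}
Let $n=2$. Suppose that $|\scal_g|\le K$ and that the injectivity radius of $g$ is at least $\kappa>0$. Then every locally Lipschitz metric $h$ with $\rho<\infty$ satisfies
\[
\|f(\Dt_h)-f(D_g)\|\lesssim\rho\,\|f\|_\infty ,
\]
with a constant depending only on $K$, $\kappa$, $\vartheta$ and $\sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:dirac}]
Put $W=(\scal_g+K)/4$. The Lichnerowicz formula \cite{LM} gives
\[
\|Du\|^2+\tfrac K4\|u\|^2=\|\nabla u\|^2+\|W^{1/2}u\|^2
\]
on $C_c^\infty(S)$, which is a core for $D$ \cite{Ch} and is dense in $\cQ$. Hence $H=D^2+K/4$, and (H1) and (H2) hold with $c$ depending only on $K$.

Suppose that $\rho\le\rho_0$. Proposition \ref{prop:form} below provides a symmetric form $V=V_1+\Omega$. Here $V_1$ consists of the first two terms of \eqref{eq:struc}, with $\|A_i\|_\infty\lesssim\rho$, and
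\[
\tn{V_1}^2+\tn\Omega\lesssim\rho^2+\cE(h).
\]
If $\rho+\cE(h)$ is small enough, Theorem \ref{thm:main} shows that $D+V$ is self-adjoint and satisfies the asserted estimate.

For general finite $\cE(h)$, multiply both metrics by $R^2$, where $R$ is a large power of $2$. This divides $D$ and $V$ by $R$ and does not change $\rho$ or the space $\cH^{1/2}$. It replaces $K$ by $K/R^2\le1$, and $\cE(h)$ by $R^{-1}\int_0^{1/R}\omega_h^2t^{-2}dt$, which tends to zero. So $D+V$ is self-adjoint whenever $\rho\le\rho_0(n)$, provided that $\rho_0(n)$ is small enough.

If $h$ is locally Lipschitz, then $D+V$ extends the operator \eqref{eq:Dt} on $C_c^\infty(S)$, by Proposition \ref{prop:form}. It therefore equals its closure. Finally, when $\rho+\cE(h)$ is not small, the estimate follows from the trivial bound $2\|f\|_\infty$.
\end{proof}

\subsection{The structure of the perturbation}
For a field $A$ of endomorphisms of $TM$, write $X_A=\sum_i\gamma_i\nabla_{Ae_i}$, and let $X_A^*$ be its formal adjoint. The next lemma is a form of the formula of Bourguignon and Gauduchon \cite{BG}.

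\begin{lemma}\label{lem:formula}
If $h$ is locally Lipschitz, then $\Dt_h=D+\frac12(X_b+X_b^*)+\Omega(b)$ on $C_c^\infty(S)$, where
\begin{equation}\label{eq:Omega}
\Omega(b)=\frac14\sum_{i,j,l\ \mathrm{distinct}}g\big((\nabla_{Be_i}b)e_j,B^{-1}e_l\big)\gamma_i\gamma_j\gamma_l .
\end{equation}
Moreover, $\Omega(b)=\Phi(b)[\nabla b]$, where $\Phi(b)$ is a linear map depending smoothly and equivariantly on the symmetric endomorphism $b$, and $\Phi(0)=0$.
\end{lemma}

\begin{proof}
We compute at a point where $h$ is differentiable, in a frame with $\nabla e_i=0$ at that point. Put
\[
c_{ijl}=h([Be_i,Be_j],Be_l)=g\big((\nabla_{Be_i}b)e_j-(\nabla_{Be_j}b)e_i,B^{-1}e_l\big).
\]
By Koszul's formula,
\[
U^{-1}D_hU=X_B+\frac18\sum_{i,j,l}(c_{ijl}-c_{jli}+c_{lij})\gamma_i\gamma_j\gamma_l .
\]
The terms with distinct indices add up to \eqref{eq:Omega}, which is symmetric. The other terms give Clifford multiplication by a real vector, and so does the conjugation by $(\det B)^{1/2}$. These contributions are skew-adjoint. Since $\Dt_h$ equals its symmetric part, the formula follows. Finally, $\Phi(0)=0$ because $g((\nabla_{e_i}b)e_j,e_l)$ is symmetric in $j$ and $l$.
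\end{proof}

\subsection{Estimates of the form norm}
Mollification is not available with uniform bounds, so we regularise by infimal convolution.

\begin{lemma}\label{lem:approx}
Let $b$ be a bounded continuous field of symmetric endomorphisms, and let $t>0$. There is a Lipschitz field $b^t$ of the same kind with
$\|b-b^t\|_\infty+t\|\nabla b^t\|_\infty\le C(n)\,\omega_b(t)$.
\end{lemma}

\begin{proof}
Regard $b$ as an equivariant function from the orthonormal frame bundle to the symmetric matrices. For each matrix entry $\beta$ and each frame $p$, put
\[
\beta^t(p)=\inf_c\{\beta(\tau_cp)+\ell(c)\,\omega_b(t)/t\},
\]
where $c$ runs over curves starting at the base point of $p$. Subadditivity gives $\omega_b(\ell)\le(1+\ell/t)\omega_b(t)$, so $\beta-\omega_b(t)\le\beta^t\le\beta$. Concatenation of curves gives $|\beta^t(\tau_cp)-\beta^t(p)|\le\ell(c)\omega_b(t)/t$.

If we index the curves by their developments in $\R^n$, then $\beta^t$ is an infimum of continuous functions of $p$, and so is Borel. We can therefore average the resulting matrix function over $O(n)$ to make it equivariant. Parallel transport commutes with this action, so both bounds are preserved up to a dimensional constant. The bound along curves makes the resulting section Lipschitz.
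\end{proof}

\begin{lemma}\label{lem:besov}
Let $A=\sum_{j\ge0}A^j$ be a bundle map $T^*M\otimes S\to S$, where $\|A^j\|_\infty+2^{-j}\|\nabla A^j\|_\infty\le a_j$. Then the form $\ip{A\nabla\psi,\phi}$ satisfies
$\tn{A\nabla}\lesssim(\sum_j2^ja_j^2)^{1/2}$.
\end{lemma}

\begin{proof}
We may estimate directly, or after integrating by parts. By (H1), this gives
\[
|\ip{A^j\nabla\psi_k,\phi_l}|\lesssim a_j\min\{2^k,2^j+2^l\}\|\psi_k\|\|\phi_l\| .
\]
Put $x_k=2^{k/2}\|\psi_k\|$, $y_l=2^{l/2}\|\phi_l\|$ and $d_j=2^{j/2}a_j$. The right side is at most
\[
\big(a_j2^{-|k-l|/2}+d_j2^{-|j-k|/2}2^{-l/2}\big)x_ky_l .
\]
Since $\sum_ja_j\lesssim\|d\|_{\ell^2}$, the sum over $j,k,l\ge0$ is $\lesssim\|d\|_{\ell^2}\|x\|_{\ell^2}\|y\|_{\ell^2}$.
\end{proof}

Let $\rho\le\rho_0$. Put $b_{-1}=0$, and $b_j=b^{2^{-j}}$ for $j\ge0$. If $\rho_0$ is small, then $\|b_j\|_\infty\lesssim\rho$ is at most $1/2$.

\begin{proposition}\label{prop:form}
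Suppose that $\cE(h)<\infty$. The forms $\Omega(b_j)$ converge in the norm $\tn\cdot$ to a symmetric form $\Omega$. With $V_1(\psi,\phi)=\frac12\ip{X_b\psi,\phi}+\frac12\ip{\psi,X_b\phi}$, we have
\[
\tn{V_1}^2+\tn\Omega\lesssim\rho^2+\cE(h).
\]
If $h$ is locally Lipschitz, then $\Omega$ agrees with $\Omega(b)$ on $C_c^\infty(S)$.
\end{proposition}

\begin{proof}
Put $a_0=\rho$, $a_j=\omega_h(2^{-j})$ for $j\ge1$, and $\delta_j=b_j-b_{j-1}$. Then $a_j\lesssim\rho$, and
\[
\|\delta_j\|_\infty+2^{-j}\big(\|\nabla b_j\|_\infty+\|\nabla b_{j-1}\|_\infty\big)\lesssim a_j,\qquad
\eps^2:=\sum_j2^ja_j^2\lesssim\rho^2+\cE(h).
\]
Since $b=\sum_j\delta_j$, Lemma \ref{lem:besov} gives $\tn{V_1}\lesssim\eps$.

As in \cite{BMR}, we use the product rule to put part of the zero-order term in divergence form, but we do so one scale at a time. We have $\Omega(b_j)-\Omega(b_{j-1})=\divv Z_j+Y_j$, where
\begin{align*}
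Z_j&=\sum_ie_i\otimes\Phi(b_j)[e^i\otimes\delta_j],\\
Y_j&=\big(\Phi(b_j)-\Phi(b_{j-1})\big)[\nabla b_{j-1}]-\sum_i\big(\nabla_{e_i}\Phi(b_j)\big)[e^i\otimes\delta_j].
\end{align*}
Thus $\|Y_j\|_\infty\lesssim2^ja_j^2$. Because $\Phi(0)=0$, also $\|Z_j\|_\infty+2^{-j}\|\nabla Z_j\|_\infty\lesssim\rho a_j$. After integration by parts, the form of $\divv Z_j$ is the sum of a form of the type in Lemma \ref{lem:besov} and the adjoint of another. So the telescoping series converges, and $\tn\Omega\lesssim\eps^2+\rho\eps\lesssim\eps^2$.

The same identity, applied to two choices of $b_j$ obeying the bounds of Lemma \ref{lem:approx}, shows that $\Omega$ does not depend on the choice. If $h$ is locally Lipschitz, write
\[
\Omega(b)-\Omega(b_j)=\big(\Phi(b)-\Phi(b_j)\big)[\nabla b_j]+\Phi(b)[\nabla(b-b_j)].
\]
The first term is uniformly $O(2^ja_j^2)$, and so tends to zero. The second tends to zero in distributions, since $\Phi(b)$ is locally Lipschitz and $b_j\to b$ uniformly.
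\end{proof}

\subsection{Optimality}
Let $g$ be the flat metric on $(\R/2\pi\Z)^n$, $n\ge3$, and let $\beta$ be a smooth complex function of $x_3$. Identify the span of $e_1,e_2$ with $\C$. Define a metric $h^\beta$ by setting
\[
B\xi=(1+|\beta|^2)^{1/2}\xi+\beta\bar\xi
\]
on this plane, and $B=I$ on its orthogonal complement. Then $\det B=1$ and $\rho\le\|\beta\|_\infty$.

Translations in the variables other than $x_3$ commute with $\Dt_{h^\beta}$. Hence the space $\mathcal K$ of spinors depending only on $x_3$ reduces it. The antisymmetric part of $B^{-1}B'$ is multiplication by $\ii q$ on $\C$, where $q=\im(\bar\beta\beta')$. Lemma \ref{lem:formula} therefore gives
\[
\Dt_{h^\beta}=\gamma_3\big(\partial_3+\tfrac12q\,\gamma_1\gamma_2\big)\quad\text{on }\mathcal K .
\]
The matrices $\gamma_3$ and $\gamma_1\gamma_2$ commute and have eigenvalues $\pm\ii$. Thus the spectrum on $\mathcal K$ is
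\begin{equation}\label{eq:tau}
\Z+\tau,\quad\Z-\tau,\quad\text{or their union},\qquad\text{where }\tau=\frac1{4\pi}\int_0^{2\pi}q\,dx_3 .
\end{equation}
If $0<\tau\le1/2$, then $|\Dt_{h^\beta}|\ge\tau$ on $\mathcal K$. Testing on a constant spinor, which $D_g$ annihilates, we obtain
\begin{equation}\label{eq:lower}
\|\chi(\Dt_{h^\beta})-\chi(D_g)\|\ge\chi(\tau).
\end{equation}
In this case one of $\pm\tau$ is an eigenvalue, whereas $D_g$ has no eigenvalue with modulus in $(0,1)$. So the loss of continuity cannot be repaired by another identification of the spinor spaces.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Put $\varpi_r=\min\{r,\varpi\}$. The upper bound follows from Theorem \ref{thm:dirac}, since $\omega_h\lesssim\varpi_r$. The metric $h=e^{2r}g$ has $\omega_h=0$ and $\Dt_h=e^{-r}D_g$, which gives the lower bound $\chi(1)-\chi(e^{-r})\gtrsim r$. It remains to obtain the integral, and we may assume $\varpi\not\equiv0$.

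Put $a_m=\varpi_r(2^{-m})$ for $m\ge0$. Then $a_m$ decreases to zero and $2^ma_m$ is nondecreasing. We select a sparse set of scales by a device going back to Oskolkov. Let $m_0=0$, and let $m_{j+1}$ be the first $m>m_j$ such that
\begin{equation}\label{eq:sparse}
a_m\le\tfrac12a_{m_j}\quad\text{and}\quad2^ma_m\ge2\cdot2^{m_j}a_{m_j}.
\end{equation}
If there is no such $m$, put $m_{j+1}=\infty$ and stop.

By monotonicity, one of the two conditions fails throughout the block $m_j\le m<m_{j+1}$. If it is the first, then the block is finite and $a_m\le4a_{m_{j+1}}$ on it. If it is the second, then $2^ma_m^2\le4\cdot2^{2m_j-m}a_{m_j}^2$ on the block. Summing over blocks gives
\begin{equation}\label{eq:blocks}
\int_0^1\varpi_r(t)^2\,\frac{dt}{t^2}\le\sum_m2^ma_m^2\le24\sum_j2^{m_j}a_{m_j}^2 .
\end{equation}

Take a finite sum $\beta=s\sum_{j\le J}a_{m_j}\exp(\ii2^{m_j}x_3)$ with $s>0$. By \eqref{eq:sparse}, $\|\beta\|_\infty\le2sr$, and the modulus of continuity of $\beta$ at $t$ is at most
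\[
2s\sum_ja_{m_j}\min\{1,2^{m_j}t\}\le8s\,\varpi_r(t).
\]
So $h^\beta$ is admissible for $s\le s_0(n)$. By orthogonality, $\tau=\frac12s^2\sum_{j\le J}2^{m_j}a_{m_j}^2$. In view of \eqref{eq:blocks}, we can choose $J$ and $s\le s_0$ so that $\tau\le1/2$ and $\tau\gtrsim\min\{1,\int_0^1\varpi_r^2t^{-2}dt\}$. Now apply \eqref{eq:lower}.

(ii) Let $h(s)$ be the metric $h^\beta$ with $\beta=se^{\ii x_3}$, for which $\tau=s^2/2$. For $j\ge3$, put
\[
g_j=j^{-2}h(\sqrt2),\qquad h_j=j^{-2}h(\sqrt2+1/j).
\]
Then $\rho(g_j,h_j)\lesssim1/j$ and $|\nabla^{g_j}h_j|_{g_j}\lesssim1$. All our identifications commute with the translations above, and so preserve the spaces of invariant spinors. By \eqref{eq:tau}, $D_{g_j}$ has a kernel on this space. The spectrum of $\Dt_{h_j}$ there lies in $j\Z\pm(\sqrt2+\frac1{2j})$, which misses $(-1,1)$. Testing on the kernel proves (ii).
\end{proof}

\section{Reduction to a paraproduct estimate}\label{sec:red}

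In this section $D$ is any self-adjoint operator on a Hilbert space, and constants depend only on $\vartheta$ and $\sigma$. Let $\Gamma$ be the positively oriented boundary of $S_{\vartheta/2,\sigma/2}$, and put $R_z=(z-D)^{-1}$. We have $|z-\lambda|\simeq|z|+1+|\lambda|$ for $z\in\Gamma$ and $\lambda\in\R$. The spectral theorem therefore gives
\begin{equation}\label{eq:res}
\sup_{z\in\Gamma}\|\Lambda R_z\|\le C_0,\qquad
\|R_zu_k\|\lesssim\frac{\|u_k\|}{|z|+2^k},\qquad
\int_\Gamma\|\Lambda^{1/2}R_zu\|^2|dz|\lesssim\|u\|^2 .
\end{equation}
For a form $V$ bounded on $\cH^1$, define the first variation $T_f(V)$ by
\[
\ip{T_f(V)u,v}=\frac1{2\pi\ii}\int_\Gamma f(z)V(R_zu,R_{\bar z}v)\,dz,\qquad u,v\text{ band-limited}.
\]
The integral converges absolutely, and we write $\|T_f(V)\|$ for the norm of this form.

In the two proofs below we may assume that $f(z)=O(|z|^{-2})$. Indeed, the functions $f(z)(1+z^2/j^2)^{-1}$, for $j\ge2\sigma$, are bounded by $C\|f\|_\infty$ and converge pointwise to $f$.

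\subsection{The second-order remainder}

\begin{lemma}\label{lem:second}
For every form $V$ we have $\|T_f(V)\|\lesssim\tn V\|f\|_\infty$. If $V$ is symmetric and $\tn V\le\nu_0:=(2C_0)^{-1}$, then $D+V$ is self-adjoint and
\[
\|f(D+V)-f(D)-T_f(V)\|\lesssim\tn V^2\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:res} and the Cauchy--Schwarz inequality. For the second, put $\hat V=\Lambda^{-1/2}V\Lambda^{-1/2}$ and $\hat R_z=\Lambda R_z$. For $z\in\Gamma$, the map $z-D-V:\cH^{1/2}\to\cH^{-1/2}$ has the inverse $\Lambda^{-1/2}(I-\hat R_z\hat V)^{-1}\hat R_z\Lambda^{-1/2}$. So $D+V$ is symmetric, and $z-D-V$ and $\bar z-D-V$ map its domain onto the Hilbert space. Hence it is self-adjoint.

Expanding the inverse, we find
\[
(z-D-V)^{-1}=R_z+R_zVR_z+\Lambda^{1/2}R_z\,Y_z\,\Lambda^{1/2}R_z,
\qquad Y_z=\hat V\hat R_z\hat V(I-\hat R_z\hat V)^{-1},
\]
where $\|Y_z\|\le2C_0\tn V^2$. Multiply by $f(z)/2\pi\ii$, integrate over $\Gamma$, and use \eqref{eq:res} on the last term.
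\end{proof}

\subsection{The first variation}

\begin{lemma}\label{lem:first}
Let $X$ be an operator on $\cH^1$ such that, for all band-limited $\psi$ and $v$,
\begin{equation}\label{eq:para}
\|X\psi\|\le a\|\Lambda\psi\|
\quad\text{and}\quad
\Big|\sum_k\ip{X\psi_k,v_{<k}}\Big|\le a\|\Lambda\psi\|\|v\| .
\end{equation}
Let $X$ and $X^*$ also denote the forms $\ip{X\psi,\phi}$ and $\ip{\psi,X\phi}$. Then
$\|T_f(X)\|+\|T_f(X^*)\|\lesssim a\|f\|_\infty$.
\end{lemma}

\begin{proof}
Normalise $a=\|f\|_\infty=1$ and write $T=T_f(X)$. By \eqref{eq:res},
\begin{equation}\label{eq:block}
|\ip{Tu_k,v_l}|\lesssim\int_\Gamma\frac{2^k\|u_k\|\|v_l\|\,|dz|}{(|z|+2^k)(|z|+2^l)}
\lesssim2^{k-\max(k,l)}(1+|k-l|)\|u_k\|\|v_l\| .
\end{equation}
Schur's test disposes of the terms with $l\ge k$.

For $l<k$, put $\psi=D^{-1}u_{\ge1}$, so that $\|\Lambda\psi\|\lesssim\|u\|$. The identity $R_zD=zR_z-I$ and Cauchy's formula give
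\[
\ip{Tu_k,v_l}=\ip{Xf(D)\psi_k,v_l}-\ip{X\psi_k,f(D)^*v_l}+\ip{T\psi_k,Dv_l}.
\]
The sums over $l<k$ of the first two terms are bounded by \eqref{eq:para}. By \eqref{eq:block}, the third term is $\lesssim2^{l-k}(1+k-l)\|u_k\|\|v_l\|$, and Schur's test applies again. Finally, $T_f(X^*)=T_{f^*}(X)^*$, where $f^*(z)=\overline{f(\bar z)}$.
\end{proof}

\section{The paraproduct estimate}\label{sec:para}

We return to the setting of \S\ref{sec:setup} and prove \eqref{eq:para} for $X=A\nabla$.

\subsection{A maximal estimate}

\begin{lemma}\label{lem:max}
Under {\rm(H1)}, we have $\big\|\sup_k|v_{<k}|\big\|\lesssim\|v\|$.
\end{lemma}

\begin{proof}
Put $P_k=(I+4^{-k}H)^{-1}$. By (H1), $\|(I-P_k)y\|\lesssim2^{-k}\|\Lambda y\|$ and $\|\Lambda P_ky\|\lesssim2^k\|y\|$. By duality, the second bound gives $\|P_ky\|\lesssim2^k\|\Lambda^{-1}y\|$. Since
\[
v_{<k}-P_kv=(I-P_k)v_{<k}-P_kv_{\ge k},
\]
\eqref{eq:LP} yields $\sum_k\|v_{<k}-P_kv\|^2\lesssim\|v\|^2$. It remains to bound $\sup_k|P_kv|$.

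Let $\Delta\ge0$ be the Laplacian on functions. We use Kato's domination inequality \cite{HSU}, whose proof requires no smoothness. If $u=(I+tH)^{-1}v$, test the equation against $\phi u(|u|^2+\eps^2)^{-1/2}$, where $\phi\ge0$ is Lipschitz with compact support, and let $\eps\to0$. As $W\ge0$, this gives $(I+t\Delta)|u|\le|v|$ weakly. Hence
\[
|u|\le(I+t\Delta)^{-1}|v|\le\sup_{s>0}e^{-s\Delta}|v| .
\]
The last expression has $L^2$ norm $\lesssim\|v\|$, by Stein's maximal theorem for symmetric sub-Markovian semigroups \cite[Chapter III]{St}.
\end{proof}

\subsection{Decomposition by size}

\begin{proposition}\label{prop:key}
Let $p_k,w_k\in\dom H$ for $0\le k\le N$, and let $y_k=(p_k,w_k)$, a section of $\cV\oplus\cV$. Put $y^*=\max_k|y_k|$ and
\[
G_k=|p_k|+2^{-k}\big(|\nabla y_k|+W^{1/2}|y_k|\big)+4^{-k}|Hy_k| .
\]
Then, with an absolute constant,
\[
\Big\|\sum_k2^{-k}\nabla p_k\otimes\bar w_k\Big\|_{L^1}\lesssim\|y^*\|^2+\sum_k\|G_k\|^2 .
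\]
\end{proposition}

\begin{proof}
Choose $\zeta\in C_c^\infty((1/2,2))$ with $0\le\zeta\le1$ and $\sum_{m\in\Z}\zeta(2^{-m}t)=1$ for $t>0$. Define fibrewise maps $\cV\oplus\cV\to\cV\otimes\bar\cV$ by
\[
\Xi_m(y)=\zeta(2^{-m}|y|)\,p\otimes\bar w,\qquad y=(p,w).
\]
They are smooth, and supported where $2^{m-1}\le|y|\le2^{m+1}$. Their values and real derivatives satisfy
\begin{equation}\label{eq:Xi}
|\Xi_m(y)|\lesssim2^m\min\{|p|,2^m\},\qquad|\Xi_m'|\lesssim2^m,\qquad|\Xi_m''|\lesssim1 .
\end{equation}
They are also equivariant under the unitary group of the fibre. Since $\nabla$ is metric, the chain rule $\nabla\Xi_m(y)=\Xi_m'(y)\nabla y$ holds for $W^{1,2}$ sections.

Put $F_{k,m}=2^{-k}\Xi_m(y_k)$ and $F_m=\sum_kF_{k,m}$. Let $1_{k,m}$ be the indicator function of $\{2^{m-1}\le|y_k|\le2^{m+1}\}$, so that $\sum_m1_{k,m}\le3$. Almost everywhere,
\[
\sum_k2^{-k}\nabla p_k\otimes\bar w_k=\sum_m\nabla F_m-\sum_k2^{-k}p_k\otimes\nabla\bar w_k .
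\]
The last sum has $L^1$ norm at most $\sum_k\|G_k\|^2$. Moreover, $\nabla F_m$ vanishes outside $\{y^*\ge2^{m-1}\}$. By the Cauchy--Schwarz inequality,
\[
\sum_m\|\nabla F_m\|_{L^1}\le\Big(\sum_m4^m\mu\{y^*\ge2^{m-1}\}\Big)^{1/2}\Big(\sum_m4^{-m}\|\nabla F_m\|^2\Big)^{1/2}.
\]
The first factor is $\lesssim\|y^*\|$. So it suffices to prove that
\begin{equation}\label{eq:energy}
\sum_m4^{-m}\|\nabla F_m\|^2\lesssim\sum_k\|G_k\|^2 .
\end{equation}

Expand the square. The diagonal terms obey \eqref{eq:energy}, because $|\nabla F_{k,m}|\lesssim2^mG_k1_{k,m}$. For the remaining terms, fix $k<j$ and put
\[
F=F_{j,m},\qquad\xi=\Xi_m'(y_k)^*F,
\]
where the adjoint is taken with respect to the real inner products. By \eqref{eq:Xi}, $F$ is bounded and $|\xi|\le C_m|p_j|$. It follows from the product rule that $\xi\in\cQ\oplus\cQ$ and
\begin{align*}
\re\ip{\nabla\Xi_m(y_k),\nabla F}
&=\re\ip{\nabla y_k,\nabla\xi}-\re\sum_i\ip{\Xi_m''(y_k)(\nabla_{e_i}y_k,\nabla_{e_i}y_k),F},\\
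\ip{\nabla y_k,\nabla\xi}&=\ip{Hy_k,\xi}-\ip{Wy_k,\xi}.
\end{align*}
Now $|\xi|\lesssim2^m|F|1_{k,m}\simeq|y_k||F|1_{k,m}$. Therefore
\[
|\re\ip{\nabla\Xi_m(y_k),\nabla F}|\lesssim\int1_{k,m}\Big(2^m|Hy_k|\,|F|+\big(|\nabla y_k|^2+W|y_k|^2\big)|F|\Big)d\mu .
\]
Use $|F|\lesssim2^{m-j}|p_j|$ in the first term and $|F|\lesssim4^m2^{-j}$ in the second. This gives
\[
4^{-m}|\re\ip{\nabla F_{k,m},\nabla F_{j,m}}|\lesssim2^{k-j}\int1_{k,m}\big(G_kG_j+G_k^2\big)\,d\mu .
\]
Summing over $m$, and then over $k<j$, proves \eqref{eq:energy}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi,v$ be band-limited with $\|\Lambda\psi\|=\|v\|=1$. Choose $N$ so that $\psi_k=0$ for $k>N$, and apply Proposition \ref{prop:key} with $p_k=2^k\psi_k$ and $w_k=v_{<k}$. By (H1) and (H2),
\[
\|G_k\|\lesssim2^k\|\psi_k\|+2^{-k}\|\Lambda v_{<k}\| ,
\]
so $\sum_k\|G_k\|^2\lesssim1$ by \eqref{eq:LP}. Also $y^*\le(\sum_k|p_k|^2)^{1/2}+\sup_k|v_{<k}|$, so $\|y^*\|\lesssim1$ by Lemma \ref{lem:max}. Hence $\|\sum_k\nabla\psi_k\otimes\bar v_{<k}\|_{L^1}\lesssim1$.

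Thus \eqref{eq:para} holds for $X=A\nabla$, with $a\lesssim\|A\|_\infty$, whenever $A$ is a bounded bundle map. Since $V=A_1\nabla-(A_2^*\nabla)^*+V_0$, Lemmas \ref{lem:first} and \ref{lem:second} give
\[
\|T_f(V)\|\lesssim\big(\|A_1\|_\infty+\|A_2\|_\infty+\tn{V_0}\big)\|f\|_\infty .
\]
The remainder estimate in Lemma \ref{lem:second} completes the proof.
\end{proof}

\section{Surfaces}\label{sec:surf}

Let $g$ be as in Theorem \ref{thm:surf}. In dimension two, the term \eqref{eq:Omega} is absent. We will bound the first variation uniformly over all smooth metrics near $g$, whatever their curvature, and then integrate along a path.

\begin{proposition}\label{prop:surf}
Let $g'$ be a smooth metric with $\rho(g,g')\le1/20$, and let $b$ be a smooth, compactly supported field of $g'$-symmetric endomorphisms. Form $D$, $T_f$ and $V_1=\frac12(X_b+X_b^*)$ using $g'$. Then
$\|T_f(V_1)\|\lesssim\|b\|_\infty\|f\|_\infty$,
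with a constant depending only on $K$, $\kappa$, $\vartheta$ and $\sigma$.
\end{proposition}

\subsection{Isothermal trivialisations}
Normalise $\|b\|_\infty=1$, let $\mu$ be the measure of $g'$, and put $Q_0=[-\frac12,\frac12]^2$. Rescaled normal coordinates for $g$ provide $r=r(K,\kappa)\le1$ and oriented charts $z:U_i\to9Q_0$ with the following properties. The $U_i$ have bounded overlap, the preimages of $Q_0$ cover $M$, and lengths for $r^{-2}g'$ agree with Euclidean lengths up to a factor $1.1$. By a measurable partition, write $b=\sum_ib_i$, with $b_i$ supported in the $i$th copy of $Q_0$ and $|b_i|\le1$.

Fix a chart. Extend the metric smoothly from $8Q_0$ to $\C$, keeping these bounds and making it a multiple of the Euclidean metric near infinity. Solving the Beltrami equation \cite{AIM} gives a smooth $2$-quasiconformal diffeomorphism $w=F(z)$ of $\C$ with $g'=\lambda^2|dw|^2$ on $8Q_0$.

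We use the following consequence of Astala's higher integrability theorem \cite[Chapter 13]{AIM}. If $G$ is a $2$-quasiconformal map of $\C$, with Jacobian $J_G$, then $J_G^{1/2}$ is an $A_2$ weight with an absolute bound. (Apply the reverse H\"older inequality with exponent $3/2$ to the Jacobian of $G^{-1}$, and change variables.) Now $\lambda^{-1}\simeq J_F^{1/2}$ and $\lambda\circ F^{-1}\simeq J_{F^{-1}}^{1/2}$. Hence $\lambda^{-1}$ is uniformly an $A_2$ weight, both in the variable $z$ and in the variable $w$.

Trivialise the spinor bundle by the frame $\lambda^{-1}\partial_{w_1},\lambda^{-1}\partial_{w_2}$. Represent a spinor as $\psi=\lambda^{-1/2}p$, with $p$ taking values in $\C^2$, and put
\[
d\nu=\lambda^{-1}d\mu,\qquad\nabla'\psi=\lambda^{-1/2}dp .
\]
Conformal covariance gives $D\psi=\lambda^{-3/2}D_0p$, where $D_0=\gamma_1\partial_{w_1}+\gamma_2\partial_{w_2}$. Thus
\[
|\psi|^2d\mu=|p|^2d\nu,\qquad
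|\nabla'\psi|^2d\mu=|\nabla_wp|^2\lambda^{-1}dA_w,\qquad
|D\psi|^2d\mu=|D_0p|^2\lambda^{-1}dA_w,
\]
where $dA_w$ is Lebesgue measure. The Calder\'on--Zygmund operator $\nabla_wD_0^{-1}$ is bounded on $L^2$ with an $A_2$ weight \cite{CF}. Inserting a cutoff, we get
\begin{equation}\label{eq:garding}
\|\nabla'\psi\|_{L^2(5Q_0)}\lesssim\|D\psi\|_{L^2(U_i)}+\|\psi\|_{L^2(U_i)} .
\end{equation}
In the coordinate $z$, the measure $\nu$ is doubling. It also satisfies the Poincar\'e inequality for $A_2$ weights \cite{FKS}: on a square $Q\subset5Q_0$ of side $\ell$,
\begin{equation}\label{eq:poincare}
\inf_{c\in\C^2}\int_Q|p-c|^2d\nu\lesssim\ell^2\int_Q|\nabla'\psi|^2d\mu .
\end{equation}

Put $X_i=\sum_j\gamma_j\nabla'_{b_ie_j}$ in the $i$th chart, and $X=\sum_iX_i$. By \eqref{eq:garding} and bounded overlap, $\|X\psi\|\lesssim\|\Lambda\psi\|$. The difference $\nabla'-\nabla$ has the form $\alpha+\alpha'\gamma_1\gamma_2$, with real one-forms $\alpha,\alpha'$. In dimension two, $\gamma_j\gamma_1\gamma_2$ is again Clifford multiplication by a real vector. So $X-X_b$ is pointwise skew-adjoint, and
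\begin{equation}\label{eq:same}
V_1=\tfrac12(X+X^*).
\end{equation}

\subsection{The Carleson measure estimate}
We now follow the Coifman--Meyer principal part argument, as used in \cite{AKM,BMR}, with the measure $\nu$.

\begin{proof}[Proof of Proposition \ref{prop:surf}]
By \eqref{eq:same} and Lemma \ref{lem:first}, it suffices to prove the second bound in \eqref{eq:para}. Choose a real even Schwartz function $\varphi$ with $\varphi\ge1/2$ on $[-1,1]$ and with Fourier transform supported in $[-r/2,r/2]$. Put
\[
\Theta^i_k=\big(2^{-k}X_i\varphi(2^{-k}D)\big)^*=2^{-k}\varphi(2^{-k}D)\Lambda\,(X_i\Lambda^{-1})^* .
\]
The spectral theorem gives
\begin{equation}\label{eq:square}
\sum_{k\ge0}\|\Theta^i_ky\|^2\lesssim\|y\|^2 .
\end{equation}
Let $\mathcal D^i_k$ be the set of squares of side $2^{-k}$ obtained by subdividing $3Q_0$ in the $i$th chart. By finite propagation speed \cite{Ch}, $\Theta^i_ky$ is supported in $3Q_0$, and its restriction to $Q\in\mathcal D_k^i$ depends only on $y|_{3Q}$.

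We can write $\psi_k=2^{-k}\varphi(2^{-k}D)u^k$ with $\sum_k\|u^k\|^2\lesssim\|\Lambda\psi\|^2$. Then $\ip{X\psi_k,v_{<k}}=\ip{u^k,\sum_i\Theta^i_kv_{<k}}$. By bounded overlap, it is enough to show that
\begin{equation}\label{eq:goal}
\sum_{i,k}\|\Theta^i_kv_{<k}\|^2\lesssim\|v\|^2 .
\end{equation}

In each chart we identify a spinor with its representative $p$. For $Q\in\mathcal D^i_k$, choose a smooth function $0\le\eta_Q\le1$ supported in $3Q$, equal to $1$ on $Q$, with $|d\eta_Q|\lesssim2^k$. Put
\[
c_Q(y)=\frac{\int y\,\eta_Q\,d\nu}{\int\eta_Q\,d\nu},\qquad
t_Q=\sum_{j=1}^2\|\Theta^i_k\mathbf e_j\|_{L^2(Q)}^2,
\]
where $\mathbf e_1,\mathbf e_2$ are the constant basis vectors of $\C^2$ on $5Q_0$, extended by zero. Apply \eqref{eq:square} to $1_{3R}\mathbf e_j$, for a dyadic square $R$. By locality and doubling, this gives the Carleson condition
\begin{equation}\label{eq:carleson}
\sum_{Q\subset R}t_Q\lesssim\nu(R).
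\end{equation}
Since $c_Q(v_{<k})=c_Q(v)-c_Q(v_{\ge k})$, locality also gives
\begin{equation}\label{eq:three}
\|\Theta^i_kv_{<k}\|_{L^2(Q)}^2\lesssim\int_{3Q}|v_{<k}-c_Q(v_{<k})|^2d\nu+|c_Q(v)|^2t_Q+|c_Q(v_{\ge k})|^2\nu(Q).
\end{equation}
We sum each term over $i$, $k$ and $Q\in\mathcal D^i_k$.

By doubling, \eqref{eq:poincare} and \eqref{eq:garding}, the first term contributes $\lesssim\sum_k4^{-k}\|\Lambda v_{<k}\|^2$, which is $\lesssim\|v\|^2$ by \eqref{eq:LP}. For the second, use \eqref{eq:carleson}, the dyadic Carleson embedding theorem and the maximal theorem for $\nu$. The contribution of the $i$th chart is then $\lesssim\|v\|^2_{L^2(U_i)}$.

For the third term, fix $k$ and $y\in L^2$, and put
\[
\Sigma=\sum_i\sum_{Q\in\mathcal D^i_k}|c_Q(y)|^2\nu(Q),\qquad
\phi=\sum_i\sum_{Q\in\mathcal D^i_k}\eta_Q\,c_Q(y).
\]
Then $\Sigma\lesssim\|y\|^2$ is finite, and $\ip{y,\phi}\simeq\Sigma$. Constant representatives are annihilated by $D$, so bounded overlap gives $\|\Lambda\phi\|^2\lesssim4^k\Sigma$. It follows that $\Sigma\lesssim4^k\|\Lambda^{-1}y\|^2$. Take $y=v_{\ge k}$ and sum over $k$ using \eqref{eq:LP}. This proves \eqref{eq:goal}.
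\end{proof}

\subsection{Integration along a path}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
We may assume that $\rho\le1/40$. By cutting off and mollifying $\log B$, we obtain smooth metrics $h_j$, equal to $g$ outside compact sets, with $\rho(g,h_j)\le2\rho$ and $h_j\to h$ in $W^{1,2}_{\rm loc}$. By Lemma \ref{lem:formula}, $\Dt_{h_j}\to\Dt_h$ on the common core $C_c^\infty(S)$. Hence $f(\Dt_{h_j})\to f(\Dt_h)$ strongly \cite[Theorems VIII.25 and VIII.20]{RS}. So it suffices to treat smooth $h$, equal to $g$ outside a compact set, with $\rho\le1/20$.

Put $g_s=g(B^{-2s}\cdot,\cdot)$ for $0\le s\le1$. The endomorphism relating $g_s$ to $g_{s+t}$ is $B^t$. These endomorphisms commute, so the unitary identifications in \eqref{eq:Dt} compose exactly along the path.

Take $g_s$ as base metric and $b=B^t-I$. The perturbation is then $V_1$, and $\|b\|_\infty\lesssim t\rho$. The scalar curvatures of the $g_s$ have a common lower bound, depending on $h$. Thus Lemma \ref{lem:besov}, with a single term, gives $\tn{V_1}\le C_ht$ uniformly in $s$. For small $t$, Lemma \ref{lem:second} and Proposition \ref{prop:surf} yield
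\[
\|f(\Dt_{g_{s+t}})-f(\Dt_{g_s})\|\le\big(Ct\rho+C_ht^2\big)\|f\|_\infty ,
\]
where $C$ does not depend on $h$. Take $t=1/N$, sum over $s=0,t,\dots,1-t$, and let $N\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{AKM} A. Axelsson, S. Keith and A. McIntosh, \emph{Quadratic estimates and functional calculi of perturbed Dirac operators}, Invent. Math. 163 (2006), 455--497.

\bibitem{BMR} L. Bandara, A. McIntosh and A. Ros\'en, \emph{Riesz continuity of the Atiyah--Singer Dirac operator under perturbations of the metric}, Math. Ann. 370 (2018), 863--915. We use the numbering of arXiv:1603.03647.

\bibitem{BR} L. Bandara and A. Ros\'en, \emph{Riesz continuity of the Atiyah--Singer Dirac operator under perturbations of local boundary conditions}, Comm. Partial Differential Equations 44 (2019).

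\bibitem{BoG} S. Boldt and B. G\"uneysu, \emph{Scattering theory and spectral stability under a Ricci flow for Dirac operators}, Ann. Fac. Sci. Toulouse Math. (6) 33 (2024), 785--829.

\bibitem{BG} J.-P. Bourguignon and P. Gauduchon, \emph{Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992), 581--599.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{Ch} P. R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.

\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.

\bibitem{DLV} R. J. Downes, M. Levitin and D. Vassiliev, \emph{Spectral asymmetry of the massless Dirac operator on a 3-torus}, arXiv:1306.5689.

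\bibitem{FKS} E. B. Fabes, C. E. Kenig and R. P. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982), 77--116.

\bibitem{Fr} D. Frey, \emph{Paraproducts via $H^\infty$-functional calculus}, arXiv:1107.4348.

\bibitem{HSU} H. Hess, R. Schrader and D. A. Uhlenbrock, \emph{Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds}, J. Differential Geom. 15 (1980), 27--37.

\bibitem{KS} V. Kova\v c and K. A. \v Skreb, \emph{Bellman functions and $L^p$ estimates for paraproducts}, arXiv:1609.02895.

\bibitem{La} F. Latr\'emoli\`ere, \emph{Continuity of almost commutative manifolds for the spectral propinquity}, arXiv:2603.19128.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{Le} M. Lesch, \emph{The uniqueness of the spectral flow on spaces of unbounded self-adjoint Fredholm operators}, Contemp. Math. 366 (2005), 193--224.

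\bibitem{Ne} G. Nenciu, \emph{Self-adjointness and invariance of the essential spectrum for Dirac operators defined as quadratic forms}, Comm. Math. Phys. 48 (1976), 235--247.

\bibitem{No} N. Nowaczyk, \emph{Continuity of Dirac spectra}, arXiv:1303.6561.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics I: Functional analysis}, Academic Press, 1980.

\bibitem{St} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
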